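\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\co}{co}

\title{The Maximum Number of Triangles in a Pentagon-Free Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2008, Bollob\'as and Gy\H{o}ri showed that the maximum number of triangles in an $n$-vertex graph with no cycle of length five has order $n^{3/2}$. Their upper bound has been improved several times since. We determine the asymptotic value: it is $(1+o(1))n^{3/2}/(3\sqrt3)$, which matches their construction. We also determine asymptotically the maximum number of edges in a graph with no pentagon and no induced $4$-cycle, and we describe the asymptotically extremal graphs for both problems.
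\end{abstract}

\section{Introduction}

An $n$-vertex graph with no pentagon may have $\lfloor n^2/4\rfloor$ edges, but it has far fewer triangles. For graphs $H$ and $F$, let $\ex(n,H,F)$ be the largest number of copies of $H$ in an $n$-vertex graph that has no subgraph isomorphic to $F$. Bollob\'as and Gy\H{o}ri~\cite{BG} proved that
\[
(1+o(1))\frac{1}{3\sqrt3}\,n^{3/2}\le \ex(n,C_3,C_5)\le(1+o(1))\frac54\,n^{3/2}.
\]
Alon and Shikhelman~\cite{AS} lowered the constant in the upper bound to $\sqrt3/2$. Ergemlidze, Gy\H{o}ri, Methuku and Salia~\cite{EGMS} lowered it to $1/(2\sqrt2)$, and Ergemlidze and Methuku~\cite{EM} to slightly below $1/(3\sqrt2)$. The best constant known to us is $1/(2\sqrt6)$, due to Lv, He and Lu~\cite{LHL}.

The lower bound comes from the following construction. Let $F$ be a bipartite graph with classes $S$ and $U$. Let $D(F)$ be obtained by replacing every $s\in S$ with two adjacent twins, both joined to all neighbors of $s$. This graph has $e(F)$ triangles and $2e(F)+\abs S$ edges. A pentagon in $D(F)$ would use exactly one edge between twins, and its other four edges would give a $4$-cycle in $F$. Hence $D(F)$ has no pentagon if $F$ is $C_4$-free. Incidence graphs of projective planes provide $C_4$-free graphs $F$ with $\abs S=\abs U\le n/3$ and $e(F)=(1+o(1))(n/3)^{3/2}$. We prove that this construction is asymptotically optimal.

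\begin{theorem}\label{triangles}
We have
\[
\ex(n,C_3,C_5)=(1+o(1))\frac{n^{3/2}}{3\sqrt3}.
\]
\end{theorem}

Call a graph \emph{admissible} if it contains no $C_5$ as a subgraph and no $C_4$ as an induced subgraph. A $C_5$-free graph in which every edge lies in a triangle is admissible, since a triangle on an edge of an induced $4$-cycle would extend that cycle to a pentagon. In particular, the graphs $D(F)$ built from projective planes are admissible. We deduce Theorem~\ref{triangles} from the following result.

\begin{theorem}\label{edges}
The maximum number of edges in an admissible $n$-vertex graph is
\[
(1+o(1))\frac{2n^{3/2}}{3\sqrt3}.
\]
\end{theorem}

Loh, Tait, Timmons and Zhou~\cite{LTTZ} raised the problem of forbidding an odd cycle $C_{2k+1}$ together with an induced $K_{s,t}$. Ergemlidze, Gy\H{o}ri and Methuku~\cite{EGM} solved it asymptotically for $k\ge2$ when $s=2\le t$ or $s=t=3$, with the single exception $k=s=t=2$. Theorem~\ref{edges} settles this case, in which the upper bound of~\cite{LHL} has the constant $1/\sqrt6$. For comparison, Erd\H{o}s and Simonovits~\cite{ES} showed that the constant is $1/(2\sqrt2)$ when all $4$-cycles and pentagons are forbidden.

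The proof also shows that the construction is essentially unique.

\begin{theorem}\label{structure}
Let $G$ be an admissible $n$-vertex graph with $(2+o(1))(n/3)^{3/2}$ edges. Then all but $o(n^{3/2})$ edges of $G$ lie in one copy of $D(F)$, where $F$ is a $C_4$-free bipartite graph with both classes of size $(1/3+o(1))n$. Similarly, if $G$ is $C_5$-free and has $(1+o(1))(n/3)^{3/2}$ triangles, then all but $o(n^{3/2})$ of its triangles lie in one such copy.
\end{theorem}

Pentagons appear in several other generalized Tur\'an problems. The problem with the two cycles exchanged, that of finding $\ex(n,C_5,C_3)$, was posed by Erd\H{o}s. It was solved by Grzesik~\cite{G} and by Hatami, Hladk\'y, Kr\'al', Norine and Razborov~\cite{HHKNR}. In the paper that was our starting point, Gy\H{o}ri, Paulos, Salia, Tompkins and Zamora~\cite{GPSTZ} found the maximum number of pentagons in a planar graph, proving a conjecture of Hakimi and Schmeichel~\cite{HS}. For longer cycles in planar graphs, see~\cite{even,odd}.

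We use the following notation. The number of edges of $G$ is $e(G)$. The degree, neighborhood and closed neighborhood of a vertex $v$ are $d(v)$, $N(v)$ and $N[v]$. For disjoint sets $X$ and $Y$, we write $e(X,Y)$ for the number of edges between them and put $d(X,Y)=e(X,Y)/(\abs X\abs Y)$. An edge of $G$ that lies in at least two triangles is called a \emph{base}. We write $[k]=\{1,\dots,k\}$ and
\[
c=\frac{2}{3\sqrt3}=0.384\ldots,\qquad\text{so that } c^2=\frac4{27}.
\]
Asymptotic statements refer to sequences of graphs with $n\to\infty$. Such a statement holds if every subsequence has a further subsequence on which it holds, so we may pass to subsequences in the proofs.

\section{Proof of the main results}

\subsection{Outline of the proof}

In an admissible graph, two nonadjacent vertices have at most one common neighbor, unless they are both joined to the two ends of a base. These exceptional pairs allow $D(F)$ to exceed the bound of Erd\H{o}s and Simonovits, and our task is to limit their effect.

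The proof has three parts. First, we delete $o(n^{3/2})$ edges so that the remaining graph maps to a small graph $R$ with no triangle and no pentagon. Next, a weighted count of paths of length two shows that a suitable induced subgraph of $R$ has large average and minimum degree. This forces it to be bipartite. Finally, we solve the bipartite case by taking a maximum matching of bases on each side. A large matching on one side is needed to create many exceptional pairs on the other side, but it cancels the gain from the exceptional pairs on its own side.

Subsection~\ref{tools} contains the lemmas, and Subsection~\ref{finish} combines them.

\subsection{Results and Properties of Pentagon-Free Graphs}\label{tools}

We begin with some elementary facts. Versions of them are used in the earlier work on the problem~\cite{BG,EM,LHL}.

\begin{lemma}\label{basic}
Let $G$ be an admissible graph on $n\ge9$ vertices, and let $v$ be a vertex.
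\begin{enumerate}[label=(\roman*)]
\item Two distinct nonadjacent vertices have at most two common neighbors. If they have two, then these form a base.
\item A triangle containing two bases lies in a $K_4$. Every edge of a $K_4$ lies in exactly two triangles.
\item The vertices at distance exactly two from $v$ span at most $n$ edges.
\item At most $3d(v)$ walks of length two start at $v$ and end in $N[v]$.
\item We have $e(G)\le n^{3/2}$, and every set $X$ of vertices satisfies
\[
\sum_{w\in V(G)}\abs{N(w)\cap X}^2\le2\abs X^2+6n^{3/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The common neighbors of nonadjacent vertices $x,y$ form a clique, since there is no induced $C_4$. Three of them, say $p,q,r$, would give the pentagon $xpqyrx$. This proves (i).

Suppose that $xy$ and $xz$ are bases in a triangle $xyz$. Take triangles $xyu$ and $xzw$ different from $xyz$. Then $u=w$, as otherwise $xuyzwx$ is a pentagon, and we obtain a $K_4$. If $\{x,y,z,u\}$ is any $K_4$ and $r$ is a further common neighbor of $x$ and $y$, then $xryzux$ is a pentagon. This proves (ii).

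A neighborhood contains no path on four vertices, so the components of the graph it induces are stars and triangles. Hence every subset $S$ of a neighborhood spans at most $\abs S$ edges. Assign to each vertex at distance two from $v$ one of its neighbors in $N(v)$ as a parent. Two such vertices that are adjacent have the same parent, since otherwise there is a pentagon through $v$. Summing over the parents gives (iii). The number of walks in (iv) is $d(v)+2e(G[N(v)])\le3d(v)$.

The sum in (v) counts the walks of length two with both ends in $X$. By (i) and (iv), it is at most $2\abs X^2+6e(G)$. For $X=V(G)$, the Cauchy--Schwarz inequality gives $4e(G)^2/n\le2n^2+6e(G)$. For $n\ge9$ this implies $e(G)\le n^{3/2}$, and (v) follows.
\end{proof}

Let $G$ be admissible, and let $H$ be a subgraph that contains no base of $G$. Call $v$ the \emph{tip} of an edge $vw$ of $H$ if $G$ has a triangle $vww'$ in which $ww'$ is a base. The edge $vw$ lies in at most one triangle and in no $K_4$. By Lemma~\ref{basic}(ii), it therefore has at most one tip. Define
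\[
\omega(v,w)=\begin{cases}
0&\text{if } vw\notin E(H),\\
1/\sqrt2&\text{if } vw\in E(H)\text{ and $v$ is its tip},\\
1&\text{otherwise.}
\end{cases}
\]
Put $\co(v,v')=0$ if $v=v'$ or $vv'$ is a base. For all other pairs, let $\co(v,v')$ be the number of common neighbors of $v$ and $v'$ in $H$.

\begin{lemma}\label{codegree}
Let $G$ and $H$ be as above, where $G$ has $n\ge9$ vertices.
\begin{enumerate}[label=(\roman*)]
\item We have $\co(v,v')\le2$. If equality holds, then the two common neighbors $x,y$ form a base, $v$ is the tip of $vx$ and $vy$, and $v'$ is the tip of $v'x$ and $v'y$.
\item If $xy$ is a base, then $\co(z,x)+\co(z,y)\le2$ for every vertex $z$.
\item Every set $X$ of vertices satisfies
\[
\sum_{w\in V(G)}\Big(\sum_{v\in X}\omega(v,w)\Big)^2\le\abs X^2+6n^{3/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $\co(v,v')\ge2$, then $v$ and $v'$ are nonadjacent in $G$, since $vv'$ is not a base. Thus (i) follows from Lemma~\ref{basic}(i).

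In (ii) we may assume by (i) that both terms are positive, so $z\notin\{x,y\}$. Let $zpx$ and $zqy$ be any paths in $H$. Since $xy\notin E(H)$, we have $p\ne y$ and $q\ne x$. Then $p=q$, as otherwise $zpxyqz$ is a pentagon. Hence both terms equal $1$.

The left side of (iii) is $\sum_{v,v'\in X}\sum_w\omega(v,w)\omega(v',w)$. By Lemma~\ref{basic}(iv) and (v), the pairs $v,v'$ that are equal or adjacent in $G$ contribute at most $6n^{3/2}$. Any other pair contributes at most $1$. This is clear if $\co(v,v')\le1$, and if $\co(v,v')=2$, the contribution is $\frac12+\frac12$ by (i).
\end{proof}

We use two results from the literature. The first is a special case of Scott's sparse regularity lemma~\cite{Scott}. In an $n$-vertex graph, call a pair of disjoint sets $(V,V')$ \emph{$\eps$-regular} if
\[
\abs{d(X,Y)-d(V,V')}\le\eps n^{-1/2}
\]
for all $X\subseteq V$ and $Y\subseteq V'$ with $\abs X\ge\eps\abs V$ and $\abs Y\ge\eps\abs{V'}$.

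\begin{theorem}[Sparse regularity lemma]\label{scott}
For every $\eps>0$ there is a $K$ with the following property. Every graph with $n\ge K$ vertices and at most $n^{3/2}$ edges has a vertex partition $V_0,V_1,\dots,V_k$ such that $1/\eps\le k\le K$, $\abs{V_0}\le\eps n$, $\abs{V_1}=\dots=\abs{V_k}$, and all but at most $\eps k^2$ pairs $(V_i,V_j)$ with $1\le i<j\le k$ are $\eps$-regular.
\end{theorem}

The second is the graph removal lemma for the pentagon (see~\cite{CF}).

\begin{theorem}[Removal lemma]\label{removal}
For every $\xi>0$ there is an $\eta\in(0,1)$ such that every $k$-vertex graph with at most $2\eta k^5$ pentagons can be made $C_5$-free by deleting at most $\xi k^2$ edges.
\end{theorem}

The next lemma is a variant of the sparse removal lemma of Conlon, Fox, Sudakov and Zhao~\cite{CFSZ}. Passing to a reduced graph in problems of this kind, and finding odd cycles through second neighborhoods, is the method of Allen, Keevash, Sudakov and Verstra\"ete~\cite{AKSV}. We prove the form that we need.

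\begin{lemma}\label{reduce}
For every $\gamma\in(0,1)$ there is a $K$ such that the following holds for all large $n$. Let $G$ be an admissible $n$-vertex graph. Then there are disjoint vertex sets $V_1,\dots,V_k$ of a common size $m$, with $1/\gamma\le k\le K$ and $km\ge n/2$, a graph $R$ on $[k]$, and a subgraph $H$ of $G$, such that
\begin{enumerate}[label=(\roman*)]
\item $R$ contains no $C_3$ and no $C_5$;
\item every edge of $H$ joins $V_i$ to $V_j$ for some $ij\in E(R)$;
\item $H$ contains no base of $G$, and $e(H)\ge e(G)-5\gamma n^{3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta=\gamma/3$ and $\xi=\gamma^2/108$. Take $\eta$ from Theorem~\ref{removal}, and apply Theorem~\ref{scott} to $G$ with $\eps=\min\{\xi^2,\eta\theta^2/20\}$. Let $m=\abs{V_1}$. Define a graph $R_0$ on $[k]$ by joining $i$ and $j$ if $(V_i,V_j)$ is $\eps$-regular and has density at least $2\theta n^{-1/2}$. By regularity, the following holds.
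\begin{itemize}
\item[$(*)$] If $ij\in E(R_0)$, $Y\subseteq V_j$ and $\abs Y\ge\eps m$, then all but at most $\eps m$ vertices of $V_i$ have at least $\theta n^{-1/2}\abs Y$ neighbors in $Y$.
\end{itemize}

We first show that $R_0$ has few pentagons. Call a pair $i,j$ \emph{rich} if it has at least $\eta k$ common neighbors in $R_0$. Fix a rich pair. For each common neighbor $h$, let $Y_h$ be the set of vertices of $V_h$ with at least $\theta n^{-1/2}m$ neighbors in $V_j$. By $(*)$, we have $\abs{Y_h}\ge m/2$. By $(*)$ again, all but at most $\eps m$ vertices of $V_i$ have at least $\theta n^{-1/2}m/2$ neighbors in $Y_h$. Hence all but at most $2\eps m$ vertices $v\in V_i$ have this property for at least half of the common neighbors $h$. The number of walks of length two from such a vertex $v$ to $V_j$ is at least
\[
\frac{\eta k}{2}\cdot\frac{\theta m}{2\sqrt n}\cdot\frac{\theta m}{\sqrt n}\ge\frac{\eta\theta^2m}{8}.
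\]
All but $o(m)$ vertices have degree at most $n^{2/3}$. If $v$ also has this property, then by Lemma~\ref{basic}(i) and (iv), at least $\frac12(\eta\theta^2m/8-3n^{2/3})\ge\eps m$ vertices of $V_j$ are at distance exactly two from $v$.

Now suppose that $i,j$ and $i,j'$ are rich pairs and $jj'\in E(R_0)$. Since $4\eps m+o(m)<m$, some $v\in V_i$ is at distance two from at least $\eps m$ vertices in each of $V_j$ and $V_{j'}$. By regularity, these vertices span at least $\theta n^{-1/2}\eps^2m^2>n$ edges, contrary to Lemma~\ref{basic}(iii). Thus, in every pentagon $ihjj'h'i$ of $R_0$, one of the pairs $i,j$ and $i,j'$ is not rich. It follows that $R_0$ has at most $2\eta k^5$ pentagons.

Delete at most $\xi k^2$ edges to make $R_0$ free of pentagons. The edges that still lie in triangles form an admissible graph, so there are at most $k^{3/2}\le\xi k^2$ of them. Delete these too, and call the resulting graph $R$. It satisfies (i).

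Let $G^*$ consist of the edges of $G$ between $V_i$ and $V_j$ for $ij\in E(R)$. We count the other edges of $G$. By Lemma~\ref{basic}(v) and the Cauchy--Schwarz inequality, at most $2\eps n^{3/2}$ edges meet $V_0$. Pairs of density less than $2\theta n^{-1/2}$ contain at most $\theta n^{3/2}$ edges in total. The remaining edges lie inside some $V_i$, in an irregular pair, or in a pair deleted from $R_0$. This makes at most $k+\eps k^2+2\xi k^2\le4\xi k^2$ pairs $i\le j$. Put $e_{ij}=\sum_{w\in V_j}\abs{N(w)\cap V_i}$. Lemma~\ref{basic}(v) gives
\[
\sum_{j}e_{ij}^2\le m(2m^2+6n^{3/2})\le3m^3
\]
for every $i$. Hence these pairs contain at most $\sqrt{4\xi k^2\cdot3km^3}\le\gamma n^{3/2}/3$ edges. Altogether, $e(G)-e(G^*)\le\gamma n^{3/2}$.

Finally, let $H$ be obtained from $G^*$ by deleting all bases of $G$. Since $G^*$ is triangle-free, every base in $G^*$ shares a triangle of $G$ with an edge outside $G^*$. By Lemma~\ref{basic}(ii), the latter edge lies in at most two triangles, so it arises in this way for at most four bases. Thus at most $4\gamma n^{3/2}$ further edges are deleted.
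\end{proof}

The following lemma will be applied to an induced subgraph of $R$.

\begin{lemma}\label{dense}
Let $R$ be an $\ell$-vertex graph with no $C_3$ and no $C_5$. If $R$ has average degree greater than $3\ell/7$ and minimum degree at least $\ell/7$, then $R$ is bipartite.
\end{lemma}

\begin{proof}
Since $\sum_{xy\in E(R)}(d(x)+d(y))=\sum_xd(x)^2\ge4e(R)^2/\ell$, some edge $xy$ satisfies $d(x)+d(y)>6\ell/7$. The sets $N(x)$ and $N(y)$ are disjoint, so fewer than $\ell/7$ vertices lie outside their union. Hence every vertex has a neighbor in $N(x)$ or in $N(y)$. The vertices with a neighbor in $N(x)$ form an independent set, because $R$ has no closed walk of length five. The same holds for $y$, so two independent sets cover $R$.
\end{proof}

For the bipartite case we need two inequalities.

\begin{lemma}\label{greedy}
Suppose that the edges $s$ of a graph have weights $p_s\ge0$, and that the weights at each vertex have sum at most $L$. Then there is a matching $M$ such that
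\[
\sum_sp_s^2\le\sum_{s\in M}\big(L^2-(L-p_s)^2\big).
\]
\end{lemma}

\begin{proof}
Put an edge $s$ of largest weight into $M$. The other edges meeting $s$ have total weight at most $2(L-p_s)$, and each has weight at most $p_s$. So the squares of the weights of $s$ and these edges have sum at most $p_s^2+2p_s(L-p_s)=L^2-(L-p_s)^2$. Delete both ends of $s$ and repeat.
\end{proof}

\begin{lemma}\label{numbers}
Let $\alpha,\beta,a,b\in[0,1]$ satisfy $\alpha+\beta=1$ and $\beta\le\alpha$. If
\[
\alpha\beta^2+\tfrac12\alpha^2\beta\,a(1-b)\ge\tfrac4{27}
\qquad\text{and}\qquad
\alpha^2\beta+\tfrac12\alpha\beta^2\,b(1-a)\ge\tfrac4{27},
\]
then $\alpha=2/3$, $\beta=1/3$, $a=1$ and $b=0$.
\end{lemma}

\begin{proof}
\textbf{Case 1.} We have $\beta\le1/3$.

The first expression is at most $\alpha\beta(\beta+\alpha/2)=\beta(1-\beta^2)/2\le4/27$. Equality requires $\beta=1/3$ and $a(1-b)=1$, as claimed.

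\textbf{Case 2.} We have $1/3<\beta\le\alpha<2/3$.

In this case
\[
\tfrac4{27}-\alpha\beta^2=\big(\tfrac23-\beta\big)^2\big(\beta+\tfrac13\big)>\tfrac2{27}(2-3\beta)^2.
\]
Since $\frac12\alpha^2\beta\le\frac2{27}$, the first hypothesis gives $\sqrt{a(1-b)}>2-3\beta$. In the same way, the second gives $\sqrt{b(1-a)}>2-3\alpha$. Adding these, we obtain
\[
1<\sqrt{a(1-b)}+\sqrt{b(1-a)}\le\frac{a+1-b}{2}+\frac{b+1-a}{2}=1,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{bipartite}
Let $G$ be an admissible $n$-vertex graph, and let $H$ be a bipartite subgraph that contains no base of $G$. Suppose that $e(H)\ge(c-o(1))n^{3/2}$. Then $e(H)=(c+o(1))n^{3/2}$. Moreover, $G$ contains $D(F)$ for a $C_4$-free bipartite graph $F$ with both classes of size $(1/3+o(1))n$ and with $(1+o(1))(n/3)^{3/2}$ edges.
\end{lemma}

\begin{proof}
Let $V(G)=A\cup B$ be a partition such that all edges of $H$ join $A$ to $B$. In each of $A$ and $B$, take a maximum matching consisting of bases with both ends in that set. Let $\nu_A$ and $\nu_B$ be the sizes of these matchings, and let $B_0$ be the set of unmatched vertices of $B$. Our first aim is the inequality
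\begin{equation}\label{key}
e(H)^2\le\abs A\big(\abs B^2+\nu_A(\abs B-2\nu_B)\big)+o(n^3).
\end{equation}

Call an edge of $H$ \emph{special} if it has a tip and this tip belongs to $B_0$. Put $L=\sqrt{\abs{B_0}}+n^{3/8}$. Let $X$ be the set of vertices of $A$ that lie in more than $L$ special edges, and let $q$ be the number of special edges meeting $X$. A special edge $xu$ with $x\in A$ has $\omega(x,u)=1$. Therefore Lemma~\ref{codegree}(iii) and the Cauchy--Schwarz inequality give
\[
\abs XL\le q\le\sum_{u\in B_0}\sum_{x\in X}\omega(x,u)\le\sqrt{\abs{B_0}\big(\abs X^2+6n^{3/2}\big)}\le\abs X\sqrt{\abs{B_0}}+3n^{5/4}.
\]
Hence $\abs X\le3n^{7/8}$ and $q=o(n^{3/2})$. Let $H'$ be obtained from $H$ by deleting these $q$ edges. From now on, $\co$ refers to $H'$.

For a base $s=xy$ inside $A$, let $p_s$ be the number of vertices $u\in B_0$ joined to both $x$ and $y$ in $H'$. For such a vertex $u$, the edge $xu$ is special. It also determines $y$, since it lies in only one triangle. Thus $\sum_{s\ni x}p_s\le L$ for every $x\in A$. By Lemma~\ref{greedy}, there is a matching $M$ of bases inside $A$ with
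\begin{equation}\label{squares}
\sum_sp_s^2\le\abs ML^2-\sum_{s\in M}(L-p_s)^2.
\end{equation}

Next we sum $\co(v,v')$ over the ordered pairs in $B\times B$. Apply Lemma~\ref{codegree}(ii) to each edge of the matching in $B$. The pairs with $v'\notin B_0$ contribute at most $2\nu_B\abs B$. The pairs with $v\notin B_0$ and $v'\in B_0$ contribute at most $2\nu_B\abs{B_0}$. By Lemma~\ref{codegree}(i), the pairs in $B_0\times B_0$ contribute at most $\abs{B_0}^2+\sum_sp_s^2$. As $2\nu_B=\abs B-\abs{B_0}$, the total is at most $\abs B^2+\sum_sp_s^2$. By Lemma~\ref{basic}(iv) and (v), the function $\co$ ignores at most $6n^{3/2}$ walks of length two. Hence
\[
\frac{e(H')^2}{\abs A}\le\sum_{w\in A}d_{H'}(w)^2\le\abs B^2+\sum_sp_s^2+6n^{3/2}.
\]
Together with~\eqref{squares}, this yields
\begin{equation}\label{keystrong}
e(H)^2\le\abs A\Big(\abs B^2+\abs ML^2-\sum_{s\in M}(L-p_s)^2\Big)+o(n^3).
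\end{equation}
Since $\abs M\le\nu_A$ and $L^2=\abs B-2\nu_B+o(n)$, inequality~\eqref{key} follows. By symmetry, it also holds with $A$ and $B$ exchanged.

We may name the classes so that $\abs B\le\abs A$. Passing to a subsequence, we may assume that $\abs A/n$, $\abs B/n$, $2\nu_A/\abs A$ and $2\nu_B/\abs B$ tend to limits $\alpha$, $\beta$, $a$ and $b$. Since $e(H)^2\ge(4/27-o(1))n^3$, the two versions of~\eqref{key} give the hypotheses of Lemma~\ref{numbers}. Therefore $\abs A=(2/3+o(1))n$, and each of $\abs B$, $\abs{B_0}$, $L^2$ and $\nu_A$ is $(1/3+o(1))n$. The right side of~\eqref{key} is then $(4/27+o(1))n^3$, which proves the first assertion.

It follows that~\eqref{keystrong} is also tight up to $o(n^3)$. Thus $\abs M=(1/3+o(1))n$ and $\sum_{s\in M}(L-p_s)^2=o(n^2)$. By the Cauchy--Schwarz inequality,
\[
\sum_{s\in M}p_s=\abs ML-o(n^{3/2})=(1+o(1))(n/3)^{3/2}.
\]
Let $F$ be the bipartite graph with classes $M$ and $B_0$ in which $s$ is joined to the $p_s$ vertices counted above. Then $G$ contains $D(F)$. A $4$-cycle of $F$ through $xy,x'y'\in M$ and $u,u'\in B_0$ would give the pentagon $uxyu'x'u$ in $G$. Hence $F$ is $C_4$-free.
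\end{proof}

\subsection{Proof of Theorems~\ref{triangles}, \ref{edges} and~\ref{structure}}\label{finish}

\begin{proof}
The lower bounds are given by the construction in the introduction. We treat edges first and then triangles.

Let $G$ be an admissible $n$-vertex graph with $e(G)\ge(c-o(1))n^{3/2}$. Apply Lemma~\ref{reduce}, letting $\gamma$ tend to $0$ so slowly that the lemma applies and $k\le\log n$. We obtain $V_1,\dots,V_k$, $R$ and $H$, where $k\to\infty$, $m\ge n/(2\log n)$ and $e(H)=e(G)-o(n^{3/2})$.

For $I\subseteq[k]$, let $H_I$ be the subgraph of $H$ induced by $\bigcup_{i\in I}V_i$. Choose $I$ to maximize
\[
e(H_I)-0.36(\abs Im)^{3/2},
\]
and put $\ell=\abs I$ and $n'=\ell m$. Comparing $I$ with $[k]$, we get
\begin{equation}\label{maximal}
e(H_I)-0.36(n')^{3/2}\ge e(H)-0.36n^{3/2}\ge(c-0.36-o(1))n^{3/2}.
\end{equation}
Here $c>0.36$, and $e(H_I)\le(n')^{3/2}$ by Lemma~\ref{basic}(v). Hence $n'=\Omega(n)$ and $\ell\to\infty$. Since $n'\le n$, we also obtain
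\begin{equation}\label{many}
e(H_I)\ge(c-o(1))(n')^{3/2}.
\end{equation}

We show that $R[I]$ satisfies the conditions of Lemma~\ref{dense}. For $i,j\in I$, put
\[
\omega_{ij}=\sum_{v\in V_i}\sum_{w\in V_j}\omega(v,w).
\]
This is zero unless $ij\in E(R)$. By the Cauchy--Schwarz inequality and Lemma~\ref{codegree}(iii) with $X=V_i$,
\begin{equation}\label{row}
\sum_{j\in I}\omega_{ij}^2\le m(m^2+6n^{3/2})=(1+o(1))m^3\qquad\text{for every }i\in I.
\end{equation}

First consider the minimum degree. Comparing $I$ with $I\setminus\{i\}$, we see that the number of edges of $H_I$ meeting $V_i$ is at least
\[
0.36\,m^{3/2}\big(\ell^{3/2}-(\ell-1)^{3/2}\big)\ge0.54\,m^{3/2}\sqrt{\ell-1}.
\]
Each of these edges contributes at least $1/\sqrt2$ to $\sum_{j\in I}\omega_{ij}$. By~\eqref{row} and the Cauchy--Schwarz inequality, for large $n$ we have
\[
d_{R[I]}(i)\ge\frac{\big(\sum_{j\in I}\omega_{ij}\big)^2}{\sum_{j\in I}\omega_{ij}^2}\ge(1-o(1))\frac{0.54^2}{2}(\ell-1)=(0.1458-o(1))\ell>\frac\ell7.
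\]

Now consider the average degree. Every edge of $H_I$ has at most one tip, so it contributes at least $1+1/\sqrt2$ to $\sum_{i,j\in I}\omega_{ij}$. By~\eqref{many} and~\eqref{row}, for large $n$ we have
\[
2e(R[I])\ge\frac{\big(\sum_{i,j\in I}\omega_{ij}\big)^2}{\sum_{i,j\in I}\omega_{ij}^2}\ge(1-o(1))\Big(1+\frac1{\sqrt2}\Big)^2\frac4{27}\,\ell^2>\frac37\,\ell^2,
\]
because $(1+1/\sqrt2)^2\cdot4/27>0.431$ and $3/7<0.429$.

By Lemma~\ref{dense}, the graph $R[I]$ is bipartite, and hence so is $H_I$. The subgraph of $G$ induced by $\bigcup_{i\in I}V_i$ is admissible, and each of its bases is a base of $G$. In view of~\eqref{many}, we may apply Lemma~\ref{bipartite} to this graph and $H_I$. It gives $e(H_I)=(c+o(1))(n')^{3/2}$. Substituting this into~\eqref{maximal} and using $n'\le n$, we find that $n'=(1-o(1))n$ and $e(H)\le(c+o(1))n^{3/2}$. Therefore $e(G)=(c+o(1))n^{3/2}$, which proves Theorem~\ref{edges}.

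The copy of $D(F)$ given by Lemma~\ref{bipartite} has $(2+o(1))(n/3)^{3/2}=(c+o(1))n^{3/2}$ edges. This proves the first part of Theorem~\ref{structure}.

Finally, let $G$ be a $C_5$-free graph with $n$ vertices and $t$ triangles. After deleting the edges that lie in no triangle, we may assume that $G$ is admissible. By Lemma~\ref{reduce}(iii), it has only $o(n^{3/2})$ bases. Every edge of a $K_4$ is a base lying in exactly two triangles, so only $o(n^{3/2})$ triangles lie in a $K_4$. By Lemma~\ref{basic}(ii), each remaining triangle has two edges that lie in no other triangle. Consequently, Theorem~\ref{edges} gives
\[
t\le\frac12e(G)+o(n^{3/2})\le(1+o(1))\frac{n^{3/2}}{3\sqrt3},
\]
which proves Theorem~\ref{triangles}. If $t=(1+o(1))(n/3)^{3/2}$, then the same inequality shows that $e(G)\ge(c-o(1))n^{3/2}$. The copy of $D(F)$ found above then contains $e(F)=t-o(n^{3/2})$ triangles. This proves the second part of Theorem~\ref{structure}.
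\end{proof}

\begin{thebibliography}{99}

\bibitem{AKSV} P. Allen, P. Keevash, B. Sudakov and J. Verstra\"ete, Tur\'an numbers of bipartite graphs plus an odd cycle, \emph{J. Combin. Theory Ser. B} 106 (2014), 134--162.

\bibitem{AS} N. Alon and C. Shikhelman, Many $T$ copies in $H$-free graphs, \emph{J. Combin. Theory Ser. B} 121 (2016), 146--172.

\bibitem{BG} B. Bollob\'as and E. Gy\H{o}ri, Pentagons vs.\ triangles, \emph{Discrete Math.} 308 (2008), 4332--4336.

\bibitem{CF} D. Conlon and J. Fox, Graph removal lemmas, in \emph{Surveys in Combinatorics 2013}, Cambridge University Press, 2013, 1--49.

\bibitem{CFSZ} D. Conlon, J. Fox, B. Sudakov and Y. Zhao, The regularity method for graphs with few 4-cycles, \emph{J. London Math. Soc.} 104 (2021), 2376--2401.

\bibitem{ES} P. Erd\H{o}s and M. Simonovits, Compactness results in extremal graph theory, \emph{Combinatorica} 2 (1982), 275--288.

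\bibitem{EGM} B. Ergemlidze, E. Gy\H{o}ri and A. Methuku, Tur\'an number of an induced complete bipartite graph plus an odd cycle, \emph{Combin. Probab. Comput.} 28 (2019), 241--252.

\bibitem{EGMS} B. Ergemlidze, E. Gy\H{o}ri, A. Methuku and N. Salia, A note on the maximum number of triangles in a $C_5$-free graph, \emph{J. Graph Theory} 90 (2019), 227--230.

\bibitem{EM} B. Ergemlidze and A. Methuku, Triangles in $C_5$-free graphs and hypergraphs of girth six, \emph{J. Graph Theory} 99 (2022), 26--39.

\bibitem{G} A. Grzesik, On the maximum number of five-cycles in a triangle-free graph, \emph{J. Combin. Theory Ser. B} 102 (2012), 1061--1066.

\bibitem{GPSTZ} E. Gy\H{o}ri, A. Paulos, N. Salia, C. Tompkins and O. Zamora, The maximum number of pentagons in a planar graph, arXiv:1909.13532.

\bibitem{HS} S. L. Hakimi and E. F. Schmeichel, On the number of cycles of length $k$ in a maximal planar graph, \emph{J. Graph Theory} 3 (1979), 69--86.

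\bibitem{HHKNR} H. Hatami, J. Hladk\'y, D. Kr\'al', S. Norine and A. Razborov, On the number of pentagons in triangle-free graphs, \emph{J. Combin. Theory Ser. A} 120 (2013), 722--732.

\bibitem{odd} Z. Liu and C. Wu, A sharp asymptotic bound for odd cycles in planar graphs, arXiv:2608.13162.

\bibitem{LTTZ} P.-S. Loh, M. Tait, C. Timmons and R. M. Zhou, Induced Tur\'an numbers, \emph{Combin. Probab. Comput.} 27 (2018), 274--288.

\bibitem{even} Z. Lv, E. Gy\H{o}ri, Z. He, N. Salia, C. Tompkins and X. Zhu, The maximum number of copies of an even cycle in a planar graph, arXiv:2205.15810.

\bibitem{LHL} Z. Lv, Z. He and M. Lu, Many triangles in $C_5$-free graphs, \emph{Adv. in Appl. Math.} 159 (2024).

\bibitem{Scott} A. Scott, Szemer\'edi's regularity lemma for matrices and sparse graphs, \emph{Combin. Probab. Comput.} 20 (2011), 455--466.

\end{thebibliography}

\end{document}
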